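\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\vol}{\operatorname{Vol}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Zeros of random sections by a dimension count]{Equidistribution of
zeros of random sections of positive line bundles by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Shiffman and Zelditch that the
normalized zero currents of random holomorphic sections of $L^N$ converge
almost surely to the curvature form of the positive line bundle $L$. The
proof consists of a count of sections, two applications of the sub-mean value
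inequality, and the Borel--Cantelli lemma. It does not use Tian's theorem,
estimates for $\dbar$, a variance estimate, or compactness of
plurisubharmonic functions. The same argument treats random orthonormal bases
and quantum ergodic sections.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equidistribution of zeros of random
holomorphic sections. The simplest example shows what is at issue. Give the
hyperplane bundle over $\C\PP^m$ any metric of positive curvature $\omega$,
and draw a homogeneous polynomial of degree $N$ from the resulting unit
sphere. Its zeros should spread out according to $\omega$. The usual proofs
first construct, at every point, a polynomial that is large there relative to
the metric, and for a general metric they do so by solving a
$\dbar$-equation. We shall see that it is enough to know that there are
$\binom{N+m}{m}$ monomials of degree $N$.

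Our general setting is that of \cite[\S 2.1]{SZ}. Let $L$ be an ample line
bundle over a connected projective manifold $M$ of dimension $m$, and let $h$
be a smooth Hermitian metric on $L$ with positive curvature form
$\omega=c_1(h)$. (By Kodaira's theorem, this covers every positive line
bundle over a compact complex manifold.) Let $\mu_N$ be the invariant
probability measure on the $\mathcal L^2$ unit sphere of $H^0(M,L^N)$, and
put $\mu=\prod_N\mu_N$, omitting the finitely many $N$ for which the sphere
is empty. We write $Z_s$ for the current of integration over the divisor of
$s$. The main result of \cite{SZ} is the following.

\begin{theo}[Shiffman--Zelditch]\label{main}
For $\mu$-almost every sequence $\{s_N\}$, the currents $\frac1NZ_{s_N}$
converge to $\omega$ weakly in the sense of measures; that is,
$$\Big(\frac1NZ_{s_N},\phi\Big)\to\int_M\omega\wedge\phi$$
for every continuous $(m-1,m-1)$-form $\phi$. Consequently
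$$\frac1N\vol_{2m-2}\{z\in U:s_N(z)=0\}\to m\vol_{2m}(U)$$
for every open $U\subset M$ whose boundary has measure zero.
\end{theo}

The condition on $\partial U$ is not written in \cite{SZ}, but it is needed
there too; see the remark in \S\ref{ae}.

For random orthonormal bases the same proof gives
\cite[Theorem~1.2]{SZ} without its exceptional set of indices. Let $\nu_N$ be
Haar probability measure on the orthonormal bases of $H^0(M,L^N)$, let
$\nu=\prod_N\nu_N$, and let $d_N=\dim H^0(M,L^N)$.

\begin{theo}\label{onb}
For $\nu$-almost every sequence of bases $\{(S^N_1,\dots,S^N_{d_N})\}$,
$$\max_{1\le j\le d_N}\Big|\Big(\frac1NZ_{S^N_j}-\omega,\phi\Big)\Big|\to0$$
for every continuous $(m-1,m-1)$-form $\phi$.
\end{theo}

The idea is as follows. The sub-mean value inequality bounds the density
$B_N=\sum_j\|S^N_j\|^2$ by $(1+o(1))N^m$. Its integral is $d_N$, which is as
large as this bound allows. Hence $B_N$ is large at \emph{some} point of any
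given open set, and a random section is unlikely to be small at that point.
We cannot locate the point, and it may move with $N$. The next lemma shows
that this does not matter.

\begin{lem}\label{crit}
Let $s_k\in H^0(M,L^{N_k})$ be nonzero sections such that
\begin{equation}\label{hyp}
\Big(\frac{\sup_U\|s_k\|}{\sup_M\|s_k\|}\Big)^{1/N_k}\to1
\qquad\text{for every nonempty open }U\subset M .
\end{equation}
Then $\frac1{N_k}Z_{s_k}\to\omega$ weakly in the sense of measures.
\end{lem}

We close the introduction by comparing this with earlier work. The proof in
\cite{SZ} finds the expected zero current from the Tian--Zelditch asymptotics
\cite{Ti,Z2} and then bounds the variance. The shortest later proof that we
know replaces the variance by a logarithmic moment \cite{BCM}. It reduces the
theorem to the convergence $\frac1N\log B_N\to0$ in $\mathcal L^1$, whose
lower half is obtained from $\mathcal L^2$ estimates for $\dbar$ \cite{CMM}.
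Bloom and Levenberg \cite{BL} start instead from the approximation of
extremal plurisubharmonic functions by sections. Another route
\cite{SZ,Z3,Ba,BB} first proves that the masses $\|s_N\|^2$ equidistribute.
It needs the limit of the measures $d_N^{-1}B_N\,dV$, a deviation bound for
random quadratic forms, and compactness of plurisubharmonic functions. See
\cite{MV} for a survey. In the proof below, the only input on the existence
of sections is the leading term of $d_N$. This does not depend on $h$, and we
derive it from the definition of ampleness in the Appendix.

Several of our ingredients are borrowed. The upper bound for $B_N$ is the
simplest case of Berman's local holomorphic Morse inequalities \cite{Be}; see
also Bouche \cite{Bo} and Berndtsson \cite{Bn}. The device of comparing it
with $d_N$ also appears in \cite{Be,Bn}. The use of a small-ball estimate at
countably many points comes from \cite{BL}. Lemma~\ref{crit} is a variant of
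\cite[Lemma~1.4]{SZ} and of related results in \cite{NV,BL}, but we prove it
by a direct estimate of Harnack type instead of by compactness. Our
contribution is the observation that one moving point in each open set is
enough, so that these elementary pieces make up a complete proof. We claim no
rate of convergence. For rates see Dinh and Sibony \cite{DS}, whose deviation
estimates also imply Theorem~\ref{onb}.

\section{Background}

\subsection{Notation}

In a local holomorphic frame $e$ of $L$ we have
$\omega=-\frac{\sqrt{-1}}{\pi}\ddbar\log\|e\|$. We use the Riemannian volume
$dV=\omega^m/m!$; multiplying it by a constant, as in \cite{SZ}, does not
change the law of $Z_s$. For $s\in H^0(M,L^N)$, the pointwise norm is
$\|s(p)\|$ and the $\mathcal L^2$ norm is $|s|=(\int_M\|s\|^2dV)^{1/2}$. The
letter $C$ denotes constants depending only on $(M,L,h)$. For $s\ne0$, the
Poincar\'e--Lelong formula \cite{GH} reads
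\begin{equation}\label{PL}
\frac1NZ_s-\omega=\frac{\sqrt{-1}}{\pi N}\,\ddbar\log\|s\| .
\end{equation}

Given an orthonormal basis $\{S^N_j\}$, put $B_N(p)=\sum_j\|S^N_j(p)\|^2$.
This is the squared norm of the evaluation map $s\mapsto s(p)$, which has
values in a line. So for each $p$ there is a unit vector $v_p\in H^0(M,L^N)$
with
\begin{equation}\label{eval}
\|s(p)\|^2=B_N(p)\,|\langle s,v_p\rangle|^2\qquad\text{for all }s .
\end{equation}
We also have
\begin{equation}\label{dim}
\int_MB_N\,dV=d_N\ge(1-o(1))\,N^m\vol(M).
\end{equation}
The inequality is classical, since $\vol(M)=c_1(L)^m/m!$ is the leading
coefficient of the Hilbert polynomial. The Appendix contains a short proof.

\subsection{Normal charts}

Each $p\in M$ is the center of a holomorphic coordinate ball carrying a
holomorphic frame $e$ of $L$ such that
\begin{equation}\label{chart}
\omega=\frac{\sqrt{-1}}2\sum_jdz_j\wedge d\bar z_j+O(|z|),\qquad
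\log\|e\|^2=-\pi|z|^2+O(|z|^3).
\end{equation}
Indeed, an affine change of coordinates gives the first formula. The second
order Taylor polynomial of $\log\|e\|^2$ is then
$2\operatorname{Re}Q(z)-\pi|z|^2$ with $Q$ holomorphic, and we multiply $e$
by $\exp(-Q)$. Since $M$ is compact, we may start from a finite atlas, so the
radius of the ball and the implied constants can be taken independent of $p$.
In such a \emph{normal chart}, $dV=(1+O(|z|))\,d\lambda$, where $\lambda$ is
Lebesgue measure.

\section{Zeros of random sections}

\subsection{Pointwise estimates}

We first bound every section from above at every point.

\begin{lem}\label{upper}
$\sup_MB_N\le(1+o(1))N^m$. In particular, $\sup_M\|s\|\le CN^{m/2}|s|$ for
all $s\in H^0(M,L^N)$.
\end{lem}

\begin{proof}
Write $s=fe^N$ in a normal chart at $p$, and let $D=\{|z|<N^{-2/5}\}$. On $D$
we have $N|z|^3\le N^{-1/5}$. The sub-mean value inequality for $|f|^2$ on
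spheres about $0$, followed by (\ref{chart}), gives
$$\|s(p)\|^2\int_De^{-\pi N|z|^2}d\lambda
\le\int_D|f|^2e^{-\pi N|z|^2}d\lambda\le(1+o(1))\,|s|^2,$$
uniformly in $p$ and $s$. The integral on the left equals
$$N^{-m}\int_{|\zeta|<N^{1/10}}e^{-\pi|\zeta|^2}d\lambda=(1-o(1))N^{-m}.$$
Now take $s=v_p$ and use (\ref{eval}).
\end{proof}

Next we bound most sections from below at one point of a given open set.

\begin{lem}\label{lower}
Let $U\subset M$ be open and nonempty. For all sufficiently large $N$,
$$\mu_N\big\{s:\sup_U\|s\|\le\delta\big\}\le C\delta^2
\qquad\text{for all }\delta>0 .$$
\end{lem}

\begin{proof}
If $B_N<N^m/2$ throughout $U$, then Lemma~\ref{upper} gives
$$\int_MB_N\,dV\le N^m\big(\vol(M)-\tfrac12\vol(U)+o(1)\big),$$
which contradicts (\ref{dim}) for large $N$. So there is a point $p=p_N\in U$
with $B_N(p)\ge N^m/2$.

If $v\in\C^d$ is a unit vector and $s$ is uniform on the unit sphere, then
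for $0\le t<1$ the event $|\langle s,v\rangle|^2\le t$ has probability
$1-(1-t)^{d-1}$. Its probability is therefore at most $td$ for every $t\ge0$.
Since $d_N\le CN^m$ by Lemma~\ref{upper}, formula (\ref{eval}) yields
\[
\mu_N\{s:\|s(p)\|\le\delta\}\le\frac{d_N\,\delta^2}{B_N(p)}\le C\delta^2.
\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{crit}}

For a nonzero $s\in H^0(M,L^N)$, put
$$w=\frac1N\log\frac{\sup_M\|s\|}{\|s\|}\ \ge\ 0 .$$
Fix a small $r>0$, and cover $M$ by at most $Cr^{-2m}$ geodesic balls $U_i$
of radius $r$. Take any $p\in U_i$ and write $s=fe^N$ in a normal chart at
$p$. By (\ref{chart}), the ball $D=\{|z|<3r\}$ contains $U_i$, and
$\big|\log\|e\|\big|\le Cr^2$ on $D$. The function $w+\log\|e\|$ differs from
$-\frac1N\log|f|$ by a constant, so it is superharmonic. Hence the mean of
$w$ over $D$ is at most $w(p)+Cr^2$. As $w\ge0$,
$$\int_{U_i}w\,dV\le C\int_Dw\,d\lambda\le Cr^{2m}\big(w(p)+r^2\big).$$
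Taking the infimum over $p\in U_i$ and summing over $i$, we obtain
\begin{equation}\label{harnack}
\int_Mw\,dV\le C\Big(\max_i\,\inf_{U_i}w+r^2\Big).
\end{equation}

Let $w_k$ correspond to $s_k$. Hypothesis (\ref{hyp}) says that
$\inf_{U_i}w_k\to0$ for each $i$. Letting $k\to\infty$ and then $r\to0$ in
(\ref{harnack}), we find that $w_k\to0$ in $\mathcal L^1(M)$. By (\ref{PL}),
$$\Big(\frac1{N_k}Z_{s_k}-\omega,\phi\Big)
=-\frac{\sqrt{-1}}\pi\int_Mw_k\,\ddbar\phi\to0$$
for smooth $\phi$. The choice $\phi=\omega^{m-1}$ shows that the positive
currents $\frac1{N_k}Z_{s_k}$ all have the same mass. The convergence
therefore extends to continuous $\phi$ by uniform approximation. \qed

\subsection{Almost sure convergence}\label{ae}

We now prove Theorem~\ref{main}. Fix a countable base of nonempty open sets
of $M$. Apply Lemma~\ref{lower} with $\delta=1/N$. Since $\sum N^{-2}<\infty$,
the Borel--Cantelli lemma shows that almost surely, for every $U$ in the
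base,
$$\sup_U\|s_N\|>1/N\qquad\text{for all large }N .$$
On the other hand, $\sup_M\|s_N\|\le CN^{m/2}$ by Lemma~\ref{upper}. Thus
(\ref{hyp}) holds, and Lemma~\ref{crit} gives $\frac1NZ_{s_N}\to\omega$.

For the statement about volumes, recall that by Bertini's theorem the divisor
of $s_N$ is almost surely reduced for large $N$. By Wirtinger's theorem,
$Z_{s_N}\wedge\omega^{m-1}/(m-1)!$ is then the $(2m-2)$-volume measure of the
zero set (see \cite{GH} for both). After division by $N$ these measures
converge weakly to $m\,dV$, so they converge on every open set whose boundary
is null. \qed

\medskip\noindent{\it Remark:\/} Some condition on $U$ is necessary. For any
sequence $\{s_N\}$, the union of the zero sets is null, so it lies in an open
set $U$ with $\vol(U)<\vol(M)$. For this $U$, the normalized volume of the
divisor in $U$ equals $m\vol(M)$ for every $N$.

\subsection{Random orthonormal bases}

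To prove Theorem~\ref{onb}, note that each vector $S^N_j$ of a
$\nu_N$-random basis has law $\mu_N$. By Lemma~\ref{lower} with
$\delta=N^{-m-1}$, for large $N$,
$$\nu_N\Big\{\min_j\,\sup_U\|S^N_j\|\le N^{-m-1}\Big\}
\le Cd_NN^{-2m-2}\le CN^{-2}.$$
As in \S\ref{ae}, it follows that almost surely (\ref{hyp}) holds for
$\{S^N_{j_N}\}$ simultaneously for all choices of indices $j_N$. Given
$\phi$, let $j_N$ attain the maximum in Theorem~\ref{onb} and apply
Lemma~\ref{crit}. \qed

\medskip\noindent{\it Remark:\/} The proofs did not use independence of the
different degrees. They also used nothing about the space $H^0(M,L^N)$ beyond
its dimension and the holomorphy of its elements. Both theorems therefore
hold, with the same proofs, for arbitrary subspaces $V_N\subset H^0(M,L^N)$
with $\dim V_N/d_N\to1$.

\section{Ergodic sections}

The deterministic result \cite[Lemma~1.4]{SZ} is also a consequence of
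Lemma~\ref{crit}.

\begin{cor}\label{erg}
Let $s_k\in H^0(M,L^{N_k})$ with $N_k\to\infty$, and suppose that
$\|s_k\|^2dV\to c\,dV$ weakly for some constant $c>0$. Then
$\frac1{N_k}Z_{s_k}\to\omega$ weakly in the sense of measures.
\end{cor}

\begin{proof}
Testing against $1$ shows that $|s_k|$ is bounded, so
$\sup_M\|s_k\|=O(N_k^{m/2})$ by Lemma~\ref{upper}. Testing against a
nonnegative bump function in $U$ gives $\liminf_k\sup_U\|s_k\|^2\ge c$. Hence
(\ref{hyp}) holds.
\end{proof}

Zelditch's quantum ergodicity theorem \cite{Z1}, which we do not reprove,
states that orthonormal bases of eigensections of a quantized ergodic
symplectic map of $(M,\omega)$ contain a subsequence of density one along
which $\|S^N_j\|^2dV\to dV/\vol(M)$. By Corollary~\ref{erg}, the zeros
equidistribute along that subsequence. This is \cite[Theorem~1.3]{SZ}, which
is deduced there from the same theorem of \cite{Z1}.

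\section{Appendix}

For completeness we prove the inequality in (\ref{dim}) by the classical
method of projecting $M$ onto $\C\PP^m$.

Since $L$ is ample, there is an $a$ such that $L^k$ is very ample for all
$k\ge a$. Generic sections $t_0,\dots,t_m$ of $L^a$ have no common zero,
because each one lowers the dimension of the common zero set of the preceding
ones. They define a holomorphic map $t:M\to\C\PP^m$ with
$t^*\mathcal O(1)=L^a$. Its degree is therefore
$$n=\int_M(a\omega)^m=a^m\,m!\,\vol(M).$$
Let $y$ be a regular value. Holomorphic maps preserve orientation, so $y$ has
exactly $n$ preimages $x_1,\dots,x_n$.

For $N\ge an$, write $N=aq+k$ with $an\le k<an+a$. Choose
$\sigma_1,\dots,\sigma_n\in H^0(M,L^k)$ such that $\sigma_i(x_j)\ne0$ exactly
when $i=j$. To get $\sigma_i$, take for each $j\ne i$ a section of $L^a$
vanishing at $x_j$ but not at $x_i$, and multiply their product by a section
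of $L^{k-a(n-1)}$ that is nonzero at $x_i$.

We claim that the linear map
$$(P_1,\dots,P_n)\mapsto\sum_{i=1}^nP_i(t_0,\dots,t_m)\,\sigma_i
\in H^0(M,L^N)$$
is injective on $n$-tuples of homogeneous polynomials of degree $q$. Indeed,
each $y'$ near $y$ has preimages $x_j'$ near $x_j$, and the matrix
$(\sigma_i(x_j'))$, written in local frames, is invertible by continuity. If
the sum vanishes, evaluating it at the $x'_j$ shows that every $P_i$ vanishes
at $y'$. So the $P_i$ vanish on an open set and are zero. We conclude that
$$d_N\ge n\binom{q+m}{m}\ge\frac{n\,q^m}{m!}=(N-k)^m\vol(M),$$
where $k$ is bounded independently of $N$. \qed

\begin{thebibliography}{CMM}

\bibitem[Ba]{Ba} T. Bayraktar, Mass equidistribution for random polynomials,
arXiv:1808.00932.

\bibitem[BB]{BB} T. Bayraktar and A. Bojnik, Mass equidistribution and
fluctuations for random holomorphic sections of big line bundles with
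continuous metrics, arXiv:2611.31280.

\bibitem[BCM]{BCM} T. Bayraktar, D. Coman and G. Marinescu, Universality
results for zeros of random holomorphic sections, {\it Trans. Amer. Math.
Soc.} 373 (2020); arXiv:1709.10346.

\bibitem[Be]{Be} R. Berman, Bergman kernels and local holomorphic Morse
inequalities, {\it Math. Z.} 248 (2004); arXiv:math/0211235.

\bibitem[Bn]{Bn} B. Berndtsson, Bergman kernels related to Hermitian line
bundles over compact complex manifolds, in {\it Explorations in Complex and
Riemannian Geometry}, Contemp. Math. 332, Amer. Math. Soc., 2003.

\bibitem[BL]{BL} T. Bloom and N. Levenberg, Random polynomials and
pluripotential-theoretic extremal functions, {\it Potential Anal.} 42 (2015);
arXiv:1304.4529.

\bibitem[Bo]{Bo} T. Bouche, Convergence de la m\'etrique de Fubini--Study
d'un fibr\'e lin\'eaire positif, {\it Ann. Inst. Fourier} 40 (1990).

\bibitem[CMM]{CMM} D. Coman, X. Ma and G. Marinescu, Equidistribution for
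sequences of line bundles on normal K\"ahler spaces, {\it Geom. Topol.} 21
(2017); arXiv:1412.8184.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Distribution des valeurs de
transformations m\'eromorphes et applications, {\it Comment. Math. Helv.} 81
(2006).

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\it Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[MV]{MV} G. Marinescu and D.-V. Vu, A survey on asymptotic
equilibrium distribution of zeros of random holomorphic sections,
arXiv:2504.15083.

\bibitem[NV]{NV} S. Nonnenmacher and A. Voros, Chaotic eigenfunctions in
phase space, {\it J. Statist. Phys.} 92 (1998).

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Distribution of zeros of random
and quantum chaotic sections of positive line bundles, {\it Comm. Math.
Phys.} 200 (1999); arXiv:math/9803052.

\bibitem[Ti]{Ti} G. Tian, On a set of polarized K\"ahler metrics on algebraic
manifolds, {\it J. Differential Geom.} 32 (1990).

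\bibitem[Z1]{Z1} S. Zelditch, Index and dynamics of quantized contact
transformations, {\it Ann. Inst. Fourier} 47 (1997).

\bibitem[Z2]{Z2} S. Zelditch, Szeg\H o kernels and a theorem of Tian,
{\it Internat. Math. Res. Notices} (1998), no.~6.

\bibitem[Z3]{Z3} S. Zelditch, Quantum ergodic sequences and equilibrium
measures, {\it Constr. Approx.} 47 (2018); arXiv:1707.06158.

\end{thebibliography}

\end{document}
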